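# Modeling of Many-Photon Scattering by Arbitrary Bodies in Quantum Optics: Characteristic Modes at a Cost Linear in the Number of Photons

Claude

*Autonomous unpublished manuscript*

We extend the quantum method of characteristic modes to any number of photons and supply it with a proven error bound. The body may be conducting, dielectric, or absorbing, in $d=2$ or $3$ dimensions. It is illuminated by $M$ beams from independent few-photon sources, each beam being aimed at a detector. We show that the scattered state is reproduced with error $\varepsilon$ by a polynomial in the occupation numbers of the characteristic modes, whose number of terms does not depend on $M$. For a given body, the joint photon counts of all detectors can then be sampled in $M\exp[O((L/\ln L)^{1-1/d})]$ operations, where $L=\ln(1/\varepsilon)$. The entanglement produced by the body is bounded independently of the number of photons. For the circular cylinder and the sphere, our bound on the Schmidt rank is optimal up to a constant in the exponent. As an example, we find the many-beam limit of the Hong-Ou-Mandel coincidence probability for a cylinder of any cross section.

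## I. INTRODUCTION

Quantum antennas and sensors couple many directions of propagation at once, so their description needs the tools of multimode scattering theory. Slepyan, Mogilevtsev, Levie, and Boag [1] proposed to use the characteristic modes of classical antenna theory [2,3] for this purpose. They quantized these modes for a perfectly conducting cylinder and computed the correlations of two scattered photons. They also pointed out the obstacle to going further: with many photons, the passage from the incident beams to the characteristic modes resembles boson sampling. Other computational schemes are available [4], and general input-output relations are now known for absorbing three-dimensional objects [5]. The scattering problems worked out in [5,6] again involve one or two photons.

For an arbitrary interferometer, sampling the photon counts is believed to be hard [7], and the general algorithm of [8] takes a time of order $N2^N$ for $N$ photons. Efficient algorithms are known for circuits with a simple graph or loop structure [9,10] and for strong loss [11,12]. Single amplitudes and linear statistics of the counts can be estimated to additive accuracy [7,13]. None of this gives the joint distribution for a lossless body, which couples every beam to every other one.

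The closest earlier result is due to Ivanov and Gurvits [14]; see also the appendix of [7]. If the scattering matrix differs from unity by a matrix of rank $r$, they compute one $N$-photon amplitude exactly in $O(N^{2r+1})$ operations. For a real body the rank is infinite. After truncation, the degree $2r+1$ grows with both the size of the body and the required accuracy.

In this paper we obtain the whole counting distribution, to any prescribed accuracy, at a cost linear in the number of photons. The exponential factor depends on the characteristic numbers of the body, and it multiplies the photon number instead of entering its exponent. The main step is an expansion of the scattered state that converges uniformly in the number of photons, even when some modes are at resonance. To our knowledge, neither a linear-cost sampler nor a uniform expansion of this kind was previously available.

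The paper is organized as follows. Section II defines the modes, sources, and detectors. Section III derives the expansion, the algorithm, and its cost. Section IV treats the entanglement of the scattered light, the optimality of the bounds, and the many-beam Hong-Ou-Mandel effect. Section V gives conclusions, and the Appendix covers absorption and pulses.

## II. CHARACTERISTIC MODES, SOURCES, AND DETECTORS: DEFINITIONS, NOTATIONS, PROPERTIES

Consider first a lossless body and a single wavenumber $k$. The one-photon space $\mathcal H$ consists of the square-integrable radiation patterns. They are scalar functions on the circle for $d=2$ (one polarization) and tangential fields on the sphere for $d=3$. We label them by the direction of propagation, so that the scattering matrix $S$ equals unity in empty space. The characteristic patterns $\Phi_n$ are orthonormal and satisfy [1-3]

$$S\Phi_n=z_n\Phi_n,\qquad z_n=-\frac{1+i\lambda_n}{1-i\lambda_n},\qquad p_n\equiv\frac{|1-z_n|}{2}=\frac{1}{\sqrt{1+\lambda_n^2}} .\tag{1}$$

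Here $\lambda_n$ are the characteristic numbers and $p_1\ge p_2\ge\dots$ are the modal significances. Modes with $z_n=1$ are omitted. Let $\hat c_n$ annihilate a photon in $\Phi_n$, and let $\hat N_n=\hat c_n^\dagger\hat c_n$. An incident state $\Psi$ is scattered into

$$\Psi_{\rm out}=\prod_n z_n^{\hat N_n}\,\Psi .\tag{2}$$

The Appendix shows that (1) and (2) also hold, in an enlarged space $\mathcal H$, for an absorbing body initially in its ground state and for pulses with a common spectrum. It also shows that in all these cases

$$p_n^2\le 2B\,\frac{(ka)^\ell}{\ell!}\qquad\text{for } n>18\,\ell^{\,d-1},\quad \ell=1,2,\dots \tag{3}$$

Here $a$ is the radius of a ball containing the body in its interior, and $B\ge1$ is the stability constant (A2) of the classical problem.

The detectors count photons in mutually orthogonal subspaces, $\mathcal H=\mathcal H_1\oplus\dots\oplus\mathcal H_M$, with projectors $\Pi_j$. Disjoint angular sectors are the typical example. Everything unobserved forms one of these subspaces, and its count is discarded.

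The incident light occupies at most $M$ orthonormal modes, which we call beams. We assume that each beam lies in one subspace $\mathcal H_j$, so that without the body it would fall entirely on one detector. Some such assumption is necessary, since otherwise empty space alone would act as an arbitrary interferometer.

The sources are independent. Each emits a state with a definite number of photons, at most $\nu$, into its own group of at most $b$ beams, where $\nu\ge1$. Entanglement within a group is allowed, which covers both kinds of incident state considered in [1]. The numbers $\nu$ and $b$ are fixed, while $M$ is arbitrary.

The expansion uses only one property of this light. For any orthonormal modes with annihilation operators $\hat a_i$, and any complex $x_i$,

$$\Big\|\exp\Big(\sum_i x_i\hat a_i\Big)\Psi\Big\|^2\le \exp\Big(\nu\sum_i|x_i|^2\Big).\tag{4}$$

Indeed, let $\psi$ be a $q$-photon state and $\hat a$ any normalized mode. The vectors $\hat a^l\psi$ are mutually orthogonal and $\|\hat a^l\psi\|^2\le q^l$, so $\|e^{x\hat a}\psi\|^2\le e^{q|x|^2}$. The left side of (4) factorizes over the sources, and their groups of beams are orthogonal. This gives (4).

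Let us show that (4) limits the occupation of the characteristic modes. For finitely many numbers $0\le y_n<1/\nu$,

$$\Big\langle\prod_n(1+y_n)^{\hat N_n}\Big\rangle\le\prod_n\frac1{1-\nu y_n},\tag{5}$$

where the brackets denote the expectation in $\Psi$. Take independent standard complex Gaussian variables $\zeta_n$, for which $\mathbb E\,\zeta^l\bar\zeta^{l'}=l!\,\delta_{ll'}$. Expanding the exponential and using $\hat c^{\dagger l}\hat c^{\,l}/l!=\binom{\hat N}{l}$, we find

$$\Big\langle\prod_n(1+y_n)^{\hat N_n}\Big\rangle=\mathbb E\,\Big\|\exp\Big(\sum_n\sqrt{y_n}\,\zeta_n\hat c_n\Big)\Psi\Big\|^2 .\tag{6}$$

By (4), this is at most $\mathbb E\exp(\nu\sum_n y_n|\zeta_n|^2)$, which is the right side of (5). Thus the factor $\langle\prod_n(1+y_n)^{\hat N_n}\rangle$ never exceeds its value for thermal light with $\nu$ photons per mode, however many beams there are.

## III. MANY-PHOTON EXPANSION IN CHARACTERISTIC MODES

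### A. Truncation with a controlled error

The obvious expansion of (2), in powers of $z_n-1$, is not suitable. At resonance $|z_n-1|=2$, while (5) controls this series only for $|z_n-1|$ of order $1/\nu$ or less. We therefore change the variable by a conformal map. This is the classical Euler summation of a series; a similar device is used for partition functions in [15]. Put

$$R=\sqrt{1+\frac1{2\nu}},\qquad z(w)=R\,\frac{1-Rw}{R-w}.\tag{7}$$

This function maps the unit disc onto the disc $|z|<R$, and $z(0)=1$. The point $z_n$ corresponds to

$$w_n=R\,\frac{1-z_n}{R^2-z_n},\qquad |w_n|^2=\frac{\kappa^2p_n^2}{1+\kappa^2p_n^2},\qquad \kappa^2=8\nu(2\nu+1).\tag{8}$$

The second equality follows from $|R^2-z_n|^2=(R^2-1)^2+4R^2p_n^2$. Hence $|w_n|\le\kappa p_n$, and all $|w_n|$ stay below the constant $\kappa/\sqrt{1+\kappa^2}<1$.

Since $z(w)-1=-(w/R)/[2\nu(1-w/R)]$, the binomial formula gives $z(w)^N=\sum_m Q_m(N)\,w^m$, with $Q_0=1$ and

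$$Q_m(N)=R^{-m}\sum_{l=1}^m\binom{m-1}{l-1}\Big(\!-\frac1{2\nu}\Big)^l\binom Nl .\tag{9}$$

These are polynomials of the Meixner type.

From now on, $m=(m_1,m_2,\dots)$ is a multi-index with finitely many nonzero entries, and $w^m=\prod_n w_n^{m_n}$, $m!=\prod_n m_n!$, $|m|=\sum_n m_n$. Define

$$Z(\beta)=\sum_m|w^m|^\beta=\prod_n\frac1{1-|w_n|^\beta},\qquad Z=Z(1/4).\tag{10}$$

By (3), $Z(\beta)$ is finite for every $\beta>0$. For $0<\varepsilon<1$, put $\delta=(\varepsilon/Z^2)^4$ and

$$\Lambda=\{m:\ |w^m|\ge\delta\},\qquad \Psi_\Lambda=\sum_{m\in\Lambda}w^m\prod_nQ_{m_n}(\hat N_n)\,\Psi .\tag{11}$$

Let $K$ be the number of elements of $\Lambda$. It depends only on the body, $\nu$, and $\varepsilon$.

Let us prove that *for every vector $\Psi$ that has a bounded photon number and satisfies (4),*

$$\|\Psi_{\rm out}-\Psi_\Lambda\|\le\varepsilon,\qquad K\le Z(\beta)\,(Z^2/\varepsilon)^{4\beta}\quad\text{for all }\beta>0 .\tag{12}$$

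*In particular, $K\le Z^3/\varepsilon$.*

The bound on $K$ follows from $K\delta^\beta\le Z(\beta)$. For the error, keep the first $r$ modes, with $r$ so large that they include all modes occurring in $\Lambda$. Consider the vector function

$$F(\omega)=\prod_{n\le r}z(\omega_n)^{\hat N_n}\Psi=\sum_m\omega^mF_m,\qquad F_m=\prod_{n\le r}Q_{m_n}(\hat N_n)\Psi .$$

It is analytic for $|\omega_n|<R$, because it is a polynomial in the $z(\omega_n)$.

On a circle $|\omega|=\rho\le1$, the largest value of $|z(\omega)|$ is $R(1+R\rho)/(R+\rho)$. Therefore $|z(\omega)|^2\le1+y(\rho)$, where

$$\nu\,y(\rho)=\frac{\rho\,[2R+(R^2+1)\rho]}{2(R+\rho)^2}\le\min\Big(\frac12,\rho\Big).\tag{13}$$

The bound $1/2$ expresses $|z|\le R$. The bound $\rho$ follows from $2R\le2R^2$ and $R^2+1\le4R$.

Now apply (5) together with $(1-x)^{-1/2}\le e^x$, valid for $0\le x\le1/2$. On the torus $|\omega_n|=\rho_n\le 1$ this gives $\|F\|\le\exp\sum_n\rho_n$. We choose $\rho_n=|w_n|^{1/2}$. Then $\rho_n\le-\ln(1-|w_n|^{1/4})$, so $\|F\|\le Z$ on this torus. The Cauchy inequality yields

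$$\|w^mF_m\|\le Z\,|w^m|^{1/2}.\tag{14}$$

Summing over the discarded terms, we obtain

$$\|F(w)-\Psi_\Lambda\|\le Z\,\delta^{1/4}\sum_m|w^m|^{1/4}\le Z^2\delta^{1/4}=\varepsilon .$$

This bound does not depend on $r$. As $r\to\infty$, the vector $F(w)$ tends to $\Psi_{\rm out}$, since $z_n\to1$ and the photon number is bounded. This proves (12).

### B. Matrix product form and photon counting

If $m\in\Lambda$ and $l\le m$ entrywise, then $l\in\Lambda$. Consequently, fewer than $K$ modes occur in $\Lambda$, and $|m|<K$ for all $m\in\Lambda$. Substituting (9) into (11), we get

$$\Psi_\Lambda=\sum_{l\in\Lambda}g_l\,\frac{\hat c^{\dagger l}\,\hat c^{\,l}}{l!}\,\Psi ,\tag{15}$$

where the coefficients $g_l$ are found in $O(K^3)$ operations.

In each subspace $\mathcal H_j$, complete the beams to an orthonormal set that also spans the vectors $\Pi_j\Phi_n$ for all modes occurring in $\Lambda$. We call the resulting modes $u_1,\dots,u_J$ ports. There are $J\le MK$ of them, and all other modes are empty in $\Psi_\Lambda$. The count of a detector is the sum of the counts in its ports.

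We have $\hat c_n^\dagger=\sum_i\phi_{ni}\hat a_i^\dagger$, where $\phi_{ni}=\langle u_i,\Phi_n\rangle$. These coefficients follow from the overlaps of $\Phi_n$ with the beams and from the Gram matrices $\langle\Phi_n,\Pi_j\Phi_{n'}\rangle$, by Cholesky factorization in $O(MK^3)$ operations. The overlaps, the Gram matrices, and the $\lambda_n$ are classical quantities, which we regard as the input data.

For multi-indices $\mu,\mu'$, introduce the one-port operators

$$\hat O_i(\mu,\mu')=\frac{\prod_n\phi_{ni}^{\mu_n}\,\bar\phi_{ni}^{\,\mu'_n}}{\mu!\,\mu'!}\;\hat a_i^{\dagger|\mu|}\,\hat a_i^{|\mu'|}.\tag{16}$$

The multinomial theorem turns (15) into

$$\Psi_\Lambda=\sum_{l\in\Lambda}g_l\,l!\sum_{\substack{\mu^{(1)}+\dots+\mu^{(J)}=l\\ \mu'^{(1)}+\dots+\mu'^{(J)}=l}}\ \prod_{i=1}^J\hat O_i\big(\mu^{(i)},\mu'^{(i)}\big)\,\Psi .\tag{17}$$

All partial sums $\mu^{(1)}+\dots+\mu^{(i)}$ belong to $\Lambda$, and so do the primed ones. Take this pair of partial sums as the index passed from port $i$ to port $i+1$. Then the operator in (17) is a matrix product operator [16] of bond dimension $K^2$. This bookkeeping is the operator version of the auxiliary polynomial of [14]. The difference is that (12) has cut the degrees down to a set independent of the photon number.

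Order the ports so that the beams of each source are adjacent. Then $\Psi$ is a matrix product state of bond dimension at most $\chi=(\nu+1)^b$, and

$$\langle n_1,\dots,n_J|\Psi_\Lambda\rangle=A_1^{n_1}A_2^{n_2}\cdots A_J^{n_J},\qquad n_i<\nu+K .\tag{18}$$

The matrices $A_i^{n}$ have size at most $\chi K^2$; the first is a row and the last is a column.

The counts are now drawn by the standard recursion for such states. Put $X_J=1$ and $X_{i-1}=\sum_nA_i^nX_iA_i^{n\dagger}$. With $v_i=A_1^{n_1}\cdots A_i^{n_i}$, the marginal probability of $(n_1,\dots,n_i)$ is $v_iX_iv_i^\dagger/X_0$. Hence the $n_i$ can be drawn one after another. The most expensive step is the computation of the $X_i$, which takes $O(J(\nu+K)\chi^3K^6)$ operations.

The trace distance between $\Psi_{\rm out}$ and the normalized $\Psi_\Lambda$ equals the distance from $\Psi_{\rm out}$ to the line spanned by $\Psi_\Lambda$. By (12), it is at most $\varepsilon$. We have thus proved the main result: *the joint counts of all detectors can be sampled, with error at most $\varepsilon$ in total variation, in*

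$$O(MK^8)\tag{19}$$

*arithmetic operations, where $K$ obeys (12) and the implied constant depends only on $\nu$ and $b$.*

Mixtures of the admitted states, such as the light of inefficient single-photon sources, are treated by first drawing a pure component. Squeezed vacuum and twin beams with $\bar n$ photons per beam are covered as follows.

Choose the phases of the beams so that the Fock amplitudes are nonnegative. By Wick's theorem, these states satisfy (4) with $\nu=\max\{1,\bar n+\sqrt{\bar n(\bar n+1)}\}$. Cut each beam at $O(\ln(M/\varepsilon))$ photons without renormalizing, which changes $\Psi$ by at most $\varepsilon$. The cut vector still satisfies (4). Indeed, replacing $x_i$ by $|x_i|$ and restoring the omitted terms can only increase the modulus of each Fock amplitude of $\exp(\sum_i x_i\hat a_i)\Psi$. The error becomes $2\varepsilon$, and (19) acquires a factor polynomial in $\ln(M/\varepsilon)$.

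The accuracy required of the classical solver is also independent of $M$. Let a unitary $S'$ differ from $S$ by $\eta$ in trace norm, and let $z'_n$ and $\hat N'_n$ refer to the eigenmodes of $S^\dagger S'$. Inequality (5) holds for any orthonormal modes, and at small $y$ it gives $\langle\hat N'_n\rangle\le\nu$. The squared distance between the two output states is therefore

$$2-2\,\mathrm{Re}\Big\langle\prod_n (z'_n)^{\hat N'_n}\Big\rangle\le2\sum_n|1-z'_n|\langle\hat N'_n\rangle\le2\nu\eta .$$

### C. Dependence on accuracy and on electrical size

Let us show that *for a fixed body and fixed $\nu$, as $\varepsilon\to0$,*

$$\ln K=O\big((L/\ln L)^{1-1/d}\big),\qquad L=\ln(1/\varepsilon).\tag{20}$$

Put $\gamma=1/(d-1)$. By (3), (8), and Stirling's formula, there is $c>0$ such that $\ln(1/|w_n|)\ge c\,n^\gamma\ln(n+1)$ for all $n$. With the decreasing function $f(x)=-\ln(1-e^{-x})$, we have

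$$\ln Z(\beta)\le\sum_nf\big(c\beta n^\gamma\ln(n+1)\big).$$

For small $\beta$, the terms with $n\le\beta^{-(d-1)/2}$ contribute $O(\beta^{-(d-1)/2}\ln(1/\beta))$. In the remaining terms $\ln(n+1)\ge\frac12\ln(1/\beta)$, so their sum is at most

$$\int_0^\infty f\Big(\frac c2\,\beta\ln(1/\beta)\,x^\gamma\Big)dx=O\big([\beta\ln(1/\beta)]^{1-d}\big).$$

The second contribution dominates. Substituting $\beta=L^{-1/d}(\ln L)^{-1+1/d}$ into (12) gives (20). The cost (19) is thus linear in $M$ and grows more slowly than any power of $1/\varepsilon$.

The size of the body enters through $Z$. By (8), $\ln Z\le C_\nu\sum_np_n^{1/4}$, where $C_\nu$ denotes constants depending only on $\nu$. Let $\ell_0=\lceil e^2ka+\ln(2B)\rceil$. For $\ell\ge\ell_0$ we have $(ka)^\ell/\ell!\le e^{-\ell}$, so (3) gives $p_n^2\le e^{\ell_0-\ell}$ for $n>18\ell^{d-1}$. Using $p_n\le1$ for the first $18\ell_0^{d-1}$ modes, we obtain

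$$\ln Z\le C_\nu\,(1+ka+\ln B)^{d-1}.\tag{21}$$

For a perfectly conducting cylinder with a fixed smooth cross section and connected exterior, the cutoff resolvent is at most exponential in $k$ by Burq's theorem [17]. Hence $\ln B=O(ka)$ at high frequency, and the cost is $M\,e^{O(ka)}\varepsilon^{-8}$ or less.

## IV. SCATTERING OF MANY BEAMS

### A. Entanglement of the scattered light

Divide the detectors into two groups so that all beams of any one source belong to the same group. The incident state is then a product $\psi_{\rm I}\otimes\psi_{\rm II}$. Let $\mathcal E$ be the entanglement entropy of $\Psi_{\rm out}$. Let $D(\varepsilon)$ be the smallest Schmidt rank of a vector within distance $\varepsilon$ of $\Psi_{\rm out}$. Let us prove that, *for any number of photons,*

$$D(\varepsilon)\le K^2,\qquad \mathcal E\le12\ln Z+3 .\tag{22}$$

Split each operator in (15) as $\hat c_n=\hat c_{n,\rm I}+\hat c_{n,\rm II}$. The first tensor factor of every resulting term is one of the $K^2$ vectors $\hat c_{\rm I}^{\dagger\mu}\hat c_{\rm I}^{\,\mu'}\psi_{\rm I}$ with $\mu,\mu'\in\Lambda$. This proves the first inequality.

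For the second, regard the index $i$ of the decreasingly ordered Schmidt probabilities as a random variable. Since $D(\varepsilon)\le Z^6/\varepsilon^2$, we have $\Pr(i>x)\le Z^6/x$. Hence the mean of $\ln i$ is at most $6\ln Z+1$. The entropy does not exceed the cross entropy with the distribution $6/(\pi^2i^2)$, so $\mathcal E\le2(6\ln Z+1)+\ln(\pi^2/6)$. This gives (22).

To see how sharp these bounds are, take a lossless body. Pair each mode $n\le r$ with its own partner $n'>r$, chosen so that $p_{n'}\le p_r/2$. Put

$$u_n=\cos\alpha_n\,\Phi_n+\sin\alpha_n\,\Phi_{n'},\qquad v_n=-\sin\alpha_n\,\Phi_n+\cos\alpha_n\,\Phi_{n'} .$$

The body acts on this pair as a beam splitter, with $\langle v_n,Su_n\rangle=(z_{n'}-z_n)\sin\alpha_n\cos\alpha_n$. Since $|z_{n'}-z_n|\ge p_n$, we can choose $\alpha_n$ so that this amplitude has modulus $p_n/2$.

Send one photon into each $u_n$. Let one detector collect the span of the $u_n$, and another its complement. Up to local phases,

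$$\Psi_{\rm out}=\bigotimes_{n\le r}\Big(\sqrt{1-p_n^2/4}\;|1,0\rangle+\frac{p_n}2\,|0,1\rangle\Big).\tag{23}$$

This state has $2^r$ Schmidt coefficients. The smallest is $\prod_n(p_n/2)$, and the square of the largest is $\prod_n(1-p_n^2/4)$. It follows that

$$\mathcal E\ge\frac14\sum_{n\le r}p_n^2,\qquad D(\varepsilon)=2^r\quad\text{if }\ \varepsilon<\prod_{n\le r}\frac{p_n}2 .\tag{24}$$

For a perfectly conducting circular cylinder of radius $a_0$, the modes of angular order $\pm\ell$ have

$$p=\left|\frac{J_\ell(ka_0)}{H^{(1)}_\ell(ka_0)}\right|\sim\frac{\pi(ka_0/2)^{2\ell}}{\ell!\,(\ell-1)!},\qquad \ell\to\infty .$$

For the sphere, the $2\ell+1$ transverse electric modes of order $\ell$ have $p\sim(ka_0)^{2\ell+1}/[(2\ell+1)!!\,(2\ell-1)!!]$. In both cases $\ln(2/p_n)=O(n^\gamma\ln(n+1))$. The condition in (24) therefore holds with $r$ equal to a small constant times $(L/\ln L)^{1-1/d}$.

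Comparing with (20) and (22), we conclude that *for these bodies the largest possible $\ln D(\varepsilon)$ is exactly of order $(L/\ln L)^{1-1/d}$.* This limits the compression of the scattered state. It is not a lower bound on the running time of every algorithm.

The dependence on size is sharp for the circular cylinder as well. Its scattering width is $(4/k)\sum_np_n^2$ and tends to $4a_0$ at high frequency [18], so $\sum_np_n^2\sim ka_0$. By (21), (22), and (24), the largest entanglement that it can produce from single-photon beams is of order $ka_0$.

### B. Coincidences of many beams scattered by a cylinder

We return to the lossless cylinder of arbitrary cross section. Divide the circle of directions into $M$ equal sectors, each with its own detector. Send one photon into each sector, with a pattern $u_j$ that is constant in that sector and zero elsewhere. Let $W_M$ be the probability that every detector registers exactly one photon, and let $W_M^{\rm dist}$ be the same probability for distinguishable photons. We show that

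$$\lim_{M\to\infty}W_M=\prod_n\frac{1+\lambda_n^2}{9+\lambda_n^2},\qquad \lim_{M\to\infty}W_M^{\rm dist}=\exp\Big(-\sum_n\frac4{1+\lambda_n^2}\Big).\tag{25}$$

The first limit rests on the thermal behavior of collective modes, which is the quantum central limit theorem of Cushen and Hudson [19]; see also [20]. We derive the form needed here from (6).

Let $\Pi$ project onto the span of the beams. As $M\to\infty$, $\Pi$ tends strongly to unity and $\max_j|\langle u_j,\Phi_n\rangle|\to0$ for each $n$. For finitely many modes, the squared norm in (6) equals

$$\prod_j(1+|x_j|^2),\qquad x_j=\sum_n\sqrt{y_n}\,\zeta_n\langle\Phi_n,u_j\rangle .$$

It is bounded by $\exp\sum_ny_n|\zeta_n|^2$ and converges to this value. By dominated convergence, for $0\le y_n<1$,

$$\Big\langle\prod_{n\le r}(1+y_n)^{\hat N_n}\Big\rangle\to\prod_{n\le r}\frac1{1-y_n}.\tag{26}$$

By (5), the left sides are locally uniformly bounded on the polydisc $|1+y_n|<2$. Vitali's theorem extends (26) to this polydisc, which contains the point $1+y_n=z_n$. Including the modes with $n>r$ changes the expectation by at most $2\sum_{n>r}p_n$, uniformly in $M$, because $\langle\hat N_n\rangle\le1$. Therefore

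$$\langle\Psi|\Psi_{\rm out}\rangle\to\prod_n\frac1{2-z_n},\qquad |2-z_n|^2=1+8p_n^2=\frac{9+\lambda_n^2}{1+\lambda_n^2}.$$

Any other outcome with one photon per detector has a photon outside the span of the beams. With $T=S-1$, the mean number of such photons is at most the squared Hilbert-Schmidt norm $\|(1-\Pi)T\|_{\rm HS}^2$, which tends to zero. This proves the first limit.

A distinguishable photon leaves its sector with probability $q_j=\|(1-\Pi_j)Tu_j\|^2$. The kernel of $T$ is square integrable, so $\max_jq_j\to0$ and $\sum_j\|\Pi_jT\Pi_j\|^2_{\rm HS}\to0$. Hence $\sum_jq_j\to\|T\|_{\rm HS}^2=4\sum_np_n^2$. The probability that no photon leaves, $\prod_j(1-q_j)$, tends to the second limit in (25). Any other coincidence requires some photon to enter a sector that another has left. This has probability at most $\max_jq_j\sum_jq_j\to0$, which completes the proof.

According to (25), each characteristic mode multiplies the ratio $W/W^{\rm dist}$ by $e^{4p_n^2}/(1+8p_n^2)$. A weakly scattering mode removes twice as many coincidences for identical photons as for distinguishable ones. This is the many-beam form of the Hong-Ou-Mandel dip [21]. The effect changes sign at $|\lambda_n|\approx1.48$, and a resonant mode increases the ratio by the factor $e^4/9\approx6.1$.

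## V. CONCLUSION AND OUTLOOK

We have shown that a large number of photons is not an obstacle to the quantum method of characteristic modes. For independent few-photon sources, the complete counting statistics can be sampled at a cost linear in the number of beams, with a guaranteed error. The only inputs are the characteristic numbers and the overlaps of the characteristic patterns. The same expansion bounds the entanglement produced by the body, and the bounds are of the right order for the circular cylinder.

The results concern far-zone counting, linear bodies without thermal emission, and beams each aimed at one detector. We have counted arithmetic operations without analyzing rounding errors, and we report no numerical tests. The constants in (12) and (19) are not optimized and are large when many modes are near resonance. Reducing them, and treating pulses with many different spectra, are natural next steps.

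## APPENDIX: ABSORPTION, PULSES, AND DECAY OF THE MODAL SIGNIFICANCES

For an absorbing body in its ground state, the input-output relation is linear and conserves the total number of photons and material excitations [5]. Each incident photon thus undergoes an isometry $V$ into outgoing radiation and excitations of the body. The radiative part of $V$ is the classical matrix $S(k)$, which is now a contraction.

For pulses, we assume that all photons have the same normalized spectrum $h(k)$, supported in a bounded band, and that the detectors integrate over time.

In either case, let $\mathcal H$ include all frequencies involved and the material excitations, the latter being unobserved. Let $\mathcal H_0\subset\mathcal H$ be the space of patterns with the incident spectrum. The compression of $V$ to $\mathcal H_0$ is

$$\bar S=\int|h(k)|^2S(k)\,dk ,$$

which reduces to $S$ for monochromatic light. Put $\Delta=(1-\bar S^\dagger\bar S)^{1/2}$ and $\Delta_*=(1-\bar S\bar S^\dagger)^{1/2}$.

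The remainder $V-\bar S$ takes values in $\mathcal H_0^\perp$. By polar decomposition, it equals $U\Delta$ for an isometry $U:\mathcal H_0\to\mathcal H_0^\perp$, after enlarging the unobserved subspace if necessary. On $\mathcal H_0\oplus U\mathcal H_0$, define the unitary dilation of Halmos [22],

$$\tilde S=\begin{pmatrix}\bar S&-\Delta_*\\ \Delta&\bar S^\dagger\end{pmatrix},\tag{A1}$$

and extend it by unity to the rest of $\mathcal H$. It agrees with $V$ on $\mathcal H_0$, which contains all incident photons. It therefore gives the correct output state, and we use its eigenmodes in (1) and (2).

It remains to prove (3). A pattern $g$ produces the incident field $E_g(\mathbf x)=\int g(\boldsymbol\theta)e^{ik\mathbf x\cdot\boldsymbol\theta}d\boldsymbol\theta$, with normalized measure $d\boldsymbol\theta$. Well-posedness of the classical problem [23], which is our only requirement on the shape and material of the body, means that

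$$\|(S(k)-1)g\|\le B\max_{|\mathbf x|\le a}|E_g(\mathbf x)| .\tag{A2}$$

For pulses, $B$ is a bound over the band, and $k$ below is the largest wavenumber.

Suppose that each component of $g$ is orthogonal to the polynomials in $\boldsymbol\theta$ of degree less than $\ell$. This imposes at most $r=3\ell^{d-1}$ linear conditions, which do not depend on $k$. Subtracting the Taylor polynomial of the exponential gives $|E_g|\le\|g\|(ka)^\ell/\ell!$ in the ball. By the minimax principle, the singular values of $\bar T=\bar S-1$ satisfy

$$\sigma_{r+1}(\bar T)\le s\equiv\min\{2,\ B(ka)^\ell/\ell!\}.\tag{A3}$$

For a lossless body and monochromatic light, $p_n=\sigma_n(\bar T)/2$, and (3) follows at once.

In general, $\Delta^2=-\bar T-\bar T^\dagger\bar S$ and $\Delta_*^2=-\bar T-\bar S\bar T^\dagger$. Weyl's inequality $\sigma_{i+j+1}(X+Y)\le\sigma_{i+1}(X)+\sigma_{j+1}(Y)$ shows that $\sigma_{2r+1}(\Delta)$ and $\sigma_{2r+1}(\Delta_*)$ are at most $\sqrt{2s}$. Applying it again to the diagonal and off-diagonal blocks of $\tilde S-1$, we obtain

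$$2p_{6r+1}=\sigma_{6r+1}(\tilde S-1)\le s+\sqrt{2s}\le2\sqrt{2s},$$

which is (3).

---

[1] G. Ya. Slepyan, D. Mogilevtsev, I. Levie, and A. Boag, Modeling of multimodal scattering by conducting bodies in quantum optics: the method of characteristic modes, arXiv:2112.09527 (2021).

[2] R. J. Garbacz and R. H. Turpin, A generalized expansion for radiated and scattered fields, IEEE Trans. Antennas Propag. **19**, 348 (1971).

[3] R. F. Harrington and J. R. Mautz, Theory of characteristic modes for conducting bodies, IEEE Trans. Antennas Propag. **19**, 622 (1971).

[4] D.-Y. Na, J. Zhu, W. C. Chew, and F. L. Teixeira, Quantum information preserving computational electromagnetics, Phys. Rev. A **102**, 013711 (2020).

[5] A. Ciattoni, Quantum optical scattering by macroscopic lossy objects: A general approach, arXiv:2411.18543 (2024).

[6] A. Ciattoni, Quantum interference effects in two-photon scattering by a macroscopic lossy sphere, arXiv:2510.27612 (2025).

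[7] S. Aaronson and A. Arkhipov, The computational complexity of linear optics, Theory Comput. **9**, 143 (2013).

[8] P. Clifford and R. Clifford, The classical complexity of boson sampling, Proc. 29th ACM-SIAM Symposium on Discrete Algorithms, 146 (2018).

[9] C. Oh, Y. Lim, B. Fefferman, and L. Jiang, Classical simulation of boson sampling based on graph structure, Phys. Rev. Lett. **128**, 190501 (2022).

[10] M. Lubasch *et al.*, Tensor network states in time-bin quantum optics, arXiv:1712.09869 (2017).

[11] C. Oh, K. Noh, B. Fefferman, and L. Jiang, Classical simulation of lossy boson sampling using matrix product operators, arXiv:2101.11234 (2021).

[12] S. Park and C. Oh, Matrix product state approach to lossy boson sampling and noisy IQP sampling, arXiv:2510.24137 (2025).

[13] B. Seron, H. Thomas, E. Araujo, A. Arkhipov, C. Oh, and L. Novo, Efficient classical algorithm for estimating linear statistics of boson sampling, arXiv:2609.35447 (2026).

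[14] D. A. Ivanov and L. Gurvits, Complexity of full counting statistics of free quantum particles in product states, Phys. Rev. A **101**, 012303 (2020).

[15] A. Barvinok, *Combinatorics and Complexity of Partition Functions* (Springer, 2016).

[16] U. Schollwöck, The density-matrix renormalization group in the age of matrix product states, Ann. Phys. **326**, 96 (2011).

[17] N. Burq, Décroissance de l'énergie locale de l'équation des ondes pour le problème extérieur et absence de résonance au voisinage du réel, Acta Math. **180**, 1 (1998).

[18] H. C. van de Hulst, *Light Scattering by Small Particles* (Wiley, 1957).

[19] C. D. Cushen and R. L. Hudson, A quantum-mechanical central limit theorem, J. Appl. Probab. **8**, 454 (1971).

[20] M. Robbio, M. G. Jabbour, L. Novo, and N. J. Cerf, A central limit theorem for partially distinguishable bosons, arXiv:2404.11518 (2024).

[21] C. K. Hong, Z. Y. Ou, and L. Mandel, Measurement of subpicosecond time intervals between two photons by interference, Phys. Rev. Lett. **59**, 2044 (1987).

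[22] P. R. Halmos, Normal dilations and extensions of operators, Summa Brasil. Math. **2**, 125 (1950).

[23] D. Colton and R. Kress, *Inverse Acoustic and Electromagnetic Scattering Theory*, 4th ed. (Springer, 2019).
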